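\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\opening}[2]{\begin{center}``#1''\end{center}\begin{flushright}--- #2\end{flushright}}

\title{Ramsey properties of randomly perturbed graphs: \\ a short proof for cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How many random edges must be added to a dense graph before every red/blue colouring of the result has a red $K_t$ or a blue $K_s$? For $t\ge s\ge 5$ this was answered by Das and Treglown, using the regularity lemma, dependent random choice and a robust random Ramsey theorem that they derived from the hypergraph container theorem. We give a short proof of their theorem for all the densities it covers, in the exact form later obtained by Heath and McGinnis.

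Our proof of the upper bound quotes only Ramsey's theorem, supersaturation for cliques and the inequalities of Harris, Hoeffding and Janson. It also shows that the dense graph may be chosen after the random edges have been revealed.
\end{abstract}

\maketitle

\section{Introduction}

\opening{Simplify, simplify.}{Henry David Thoreau, \emph{Walden} (1854)}

In this paper a \emph{colouring} of a graph assigns red or blue to each edge. A graph is \emph{$(H_1,H_2)$-Ramsey} if each of its colourings contains a red $H_1$ or a blue $H_2$. By Ramsey's theorem some complete graph has this property, and $R(H_1,H_2)$ denotes the order of the smallest one.

\subsection{Ramsey properties of random graphs}

R\"odl and Ruci\'nski~\cite{rr} proved that, apart from some forests $H$, the binomial random graph $G(n,p)$ becomes $(H,H)$-Ramsey when $p$ has order $n^{-1/m_2(H)}$, where $m_2(H)$ is the $2$-density of $H$. Kohayakawa and Kreuter~\cite{kk} conjectured that for two different graphs this role is played by an asymmetric density $m_2(H_1,H_2)$. The $1$-statement of their conjecture was proved in general by Mousset, Nenadov and Samotij~\cite{mns}, and the $0$-statement was completed by Christoph, Martinsson, Steiner and Wigderson~\cite{cmsw}. We shall only meet cliques, for which the definitions read
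\begin{equation}\label{eq:m2}
m_2(K_\ell)=\frac{\ell+1}{2}
\quad\text{and}\quad
m_2(K_t,K_\ell)=\max_{2\le j\le t}\frac{\binom j2}{j-2+2/(\ell+1)}
\qquad (t\ge \ell\ge 3).
\end{equation}

\subsection{Ramsey properties of randomly perturbed graphs}

In the model of Bohman, Frieze and Martin~\cite{bfm}, the random edges are laid on top of an arbitrary dense graph. Krivelevich, Sudakov and Tetali~\cite{kst} were the first to ask when the union is Ramsey. We use the following notion of threshold, taken from~\cite{dt}.

\begin{defin}[Perturbed Ramsey threshold]
We write $p(n;H_1,H_2,d)=p^*$ if the following hold.
\begin{itemize}
\item[(i)] When $p=\omega(p^*)$, the graph $G_n\cup G(n,p)$ is w.h.p.\ $(H_1,H_2)$-Ramsey for every sequence of graphs $G_n$ on $[n]$ of density at least $d$.
\item[(ii)] When $p=o(p^*)$, there is such a sequence for which $G_n\cup G(n,p)$ is w.h.p.\ not $(H_1,H_2)$-Ramsey.
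\end{itemize}
\end{defin}

It was shown in~\cite{kst} that $p(n;K_t,K_3,d)=n^{-2/(t-1)}$ for $t\ge3$ and $0<d\le 1/2$. Larger cliques behave differently.

\begin{theorem}[\cite{dt,hm}]\label{thm:known}
Let $k\ge2$ and $t\ge s\ge 2k+1$ be integers, and let $1-1/(k-1)<d\le 1-1/k$. Then
\[ p(n;K_t,K_s,d)=n^{-1/m_2(K_t,K_{\lceil s/k\rceil})}. \]
\end{theorem}

Das and Treglown~\cite[Theorems 1.6 and 1.7]{dt} proved this when $k=2$ or $s\equiv1\pmod k$, and up to a factor $1-o(1)$ in the exponent otherwise. Powierski~\cite{pow} independently settled the case where $k=2$ and $s=t$ is odd. The error term in the exponent was removed by Heath and McGinnis~\cite{hm}.

The proofs of the upper bound in~\cite{dt} and~\cite{hm} both apply Szemer\'edi's regularity lemma to the dense graph. Both then rely on a robust and global version of the asymmetric random Ramsey theorem~\cite[Theorem 2.10]{dt}. That result takes up most of the appendix of~\cite{dt}, where it is obtained from the container theorem~\cite{bms,st} by adapting the arguments of~\cite{gnpsst} and~\cite{hst}.

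\subsection{Our results}

We give a short proof of the following statement, which contains Theorem~\ref{thm:known}.

\begin{theorem}\label{thm:main}
Let $k$, $s$, $t$ and $d$ be as in Theorem~\ref{thm:known}, and set $\ell:=\lceil s/k\rceil$. There are constants $c,C>0$ for which the following hold.
\begin{itemize}
\item[(i)] If $p\le cn^{-1/m_2(K_t,K_\ell)}$ and $G$ is the $k$-partite Tur\'an graph on $[n]$, which has density at least $d$, then w.h.p.\ $G\cup G(n,p)$ is not $(K_t,K_s)$-Ramsey.
\item[(ii)] If $p\ge Cn^{-1/m_2(K_t,K_\ell)}$, then w.h.p.\ $G\cup G(n,p)$ is $(K_t,K_s)$-Ramsey simultaneously for all graphs $G$ on $[n]$ of density at least $d$.
\end{itemize}
\end{theorem}

For part (i) we repeat the few lines in which Das and Treglown reduce it to a theorem of Marciniszyn, Skokan, Sp\"ohel and Steger~\cite{msss}. Our contribution is the proof of part (ii). It does not use the regularity lemma or dependent random choice, it quotes no container theorem and no random Ramsey theorem, and it treats all $k$ and all residues of $s$ together. There are two ideas.

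The first is to ask for a different property of the random graph: given any list of linear-sized vertex sets, a single red $K_t$ or blue $K_\ell$ should lie in a positive proportion of them. With this in hand, we can turn many blue copies of $K_k$ into a blue $K_{k\ell}$ one coordinate at a time, just as Erd\H{o}s~\cite{erdos} found complete $k$-partite subhypergraphs in dense hypergraphs. As a small random sample of a list can stand in for the whole list, the property follows from a random Ramsey theorem with a very small failure probability.

The second is a direct proof of that random Ramsey theorem by a single greedy process. The potential that drives the process comes from the hard-core container lemma of Campos and Samotij~\cite[Theorem B]{cs}. The closing union bound follows Nenadov and Steger~\cite{ns} and Gugelmann, Nenadov, Person, \v{S}kori\'c, Steger and Thomas~\cite{gnpsst}; in particular, the idea of paying for each fingerprint edge with its own copy of $K_t$ appears in~\cite{gnpsst}. We choose these copies while the fingerprint is being built, so they are edge-disjoint by construction. This removes the analysis of overlapping and forbidden copies needed in~\cite{dt}, along with the distinction between $t=\ell$ and $t>\ell$.

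\subsection{Notation and organisation of the paper}

Graphs on $[n]:=\{1,\dots,n\}$ are identified with their edge sets, so that $|F|$ counts the edges of $F$ and $F+e$ means $F\cup\{e\}$. The density of $F$ is $|F|/\binom n2$. We write w.h.p.\ for `with probability tending to $1$', and we assume throughout that $n$ is large in terms of all the constants in play.

Section~\ref{sec:tools} lists the results we quote and states our two random graph tools. These tools and Theorem~\ref{thm:main} are proved in Section~\ref{sec:proofs}, and we close with some remarks in Section~\ref{sec:conc}.

\section{Useful tools}\label{sec:tools}

\opening{The mechanic, who wishes to do his work well, must first sharpen his tools.}{Confucius, \emph{Analects} (translated by James Legge)}

\subsection{Structures in dense graphs}

All we need to know about the dense graph is that it has many cliques.

\begin{theorem}[Erd\H{o}s--Simonovits~\cite{es}]\label{thm:supersat}
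For $k\ge2$ and $d>1-1/(k-1)$ there is $\alpha>0$ such that, for large $n$, every $n$-vertex graph of density at least $d$ contains at least $3\alpha n^k$ copies of $K_k$.
\end{theorem}

\subsection{Properties of random graphs}

We use three textbook inequalities; see~\cite[Chapter 2]{jlr}.

\begin{fact}\label{fact:ineq}
Let $H\sim G(n,p)$.
\begin{itemize}
\item[(i)] \emph{(Harris)} If $\phi$ is an increasing real function of $H$ and $\cE$ is a decreasing event of positive probability, then $\Ex[\phi\mid\cE]\le\Ex[\phi]$.
\item[(ii)] \emph{(Janson)} Given a non-empty family of non-empty graphs on $[n]$, let $\lambda$ be the expected number of its members that lie in $H$. Let $\Delta:=\sum p^{|A\cup B|}$, summed over ordered pairs $(A,B)$ of members sharing an edge, including those with $A=B$. Then $H$ contains no member with probability at most $\exp(-\lambda^2/(2\Delta))$.
\item[(iii)] \emph{(Hoeffding)} If $X\sim\mathrm{Bin}(m,w)$ and $\nu>0$, then $\Prob(|X-wm|\ge\nu m)\le 2\exp(-2\nu^2m)$.
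\end{itemize}
\end{fact}

The next result is needed for the lower bound only.

\begin{theorem}[\cite{msss}]\label{thm:zero}
For $t\ge\ell\ge3$ there is $c>0$ such that if $p\le cn^{-1/m_2(K_t,K_\ell)}$, then w.h.p.\ $G(n,p)$ is not $(K_t,K_\ell)$-Ramsey.
\end{theorem}

We also record a routine calculation. Given $t\ge\ell\ge3$, set
\[ \tau:=n^{-2/(\ell+1)},\qquad M:=n^2\tau\ge n^{3/2}\qquad\text{and}\qquad p_0:=n^{-1/m_2(K_t,K_\ell)}. \]

\begin{fact}\label{fact:calc}
Let $t\ge\ell\ge3$.
\begin{itemize}
\item[(i)] We have $n^j\tau^{\binom j2}\ge M$ for $2\le j\le\ell$, with equality when $j=\ell$.
\item[(ii)] We have $n^jp_0^{\binom j2}\ge M$ for $2\le j\le t$, with equality when $j=t$.
\item[(iii)] If $t\ge4$, then $m_2(K_t,K_\ell)>m_2(K_{t-1},K_{t-1})$.
\end{itemize}
\end{fact}

\begin{proof}
The identity $n^j\tau^{\binom j2}=Mn^{(j-2)(\ell-j)/(\ell+1)}$ gives (i). It also shows that the number $\rho$ defined by $n^t\rho^{\binom t2}=M$ satisfies $\tau\le\rho<1$. Hence $n^j\rho^{\binom j2}\ge M$ for $j\in\{2,t\}$, and so for all $2\le j\le t$, since the logarithm of the left-hand side is concave in $j$. By~\eqref{eq:m2}, $p_0$ is the least positive number satisfying these inequalities, so $p_0=\rho$ and (ii) follows. Thus the maximum in~\eqref{eq:m2} is attained at $j=t$, which gives $m_2(K_t,K_\ell)>\binom t2/(t-1)=t/2=m_2(K_{t-1},K_{t-1})$.
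\end{proof}

We now state our two tools. The first is a random Ramsey theorem in which the monochromatic clique is confined to a prescribed dense family of sets.

\begin{theorem}\label{thm:robust}
Let $t\ge\ell\ge3$, $R:=R(K_t,K_\ell)$ and $0<\eps\le1$. There are $C$ and $n_0$ such that the following holds for all $n\ge n_0$, all $p\ge Cp_0$ and every family $\cR\subseteq\binom{[n]}{R}$ with $|\cR|\ge\eps n^R$. With probability at least $1-\exp(-M)$, every colouring of $G(n,p)$ has a red $K_t$ or a blue $K_\ell$ whose vertex set is contained in a member of $\cR$.
\end{theorem}

The second is the consequence of Theorem~\ref{thm:robust} that we shall apply.

\begin{defin}[Fractional Ramsey property]
A graph $\Gamma$ on $[n]$ is \emph{$(\mu,\nu)$-fractionally $(K_t,K_\ell)$-Ramsey} if the following holds. For every colouring of $\Gamma$ and every finite non-empty list $(X_y)_{y\in Y}$ of subsets of $[n]$ with average size at least $\mu n$, there is a red $K_t$ or a blue $K_\ell$ whose vertex set is contained in $X_y$ for at least $\nu|Y|$ indices $y$.
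\end{defin}

\begin{prop}\label{prop:frac}
For $t\ge\ell\ge3$ and $0<\mu\le1$ there are $\nu=\nu(t,\ell,\mu)\in(0,1]$ and $C$ such that if $p\ge Cn^{-1/m_2(K_t,K_\ell)}$, then w.h.p.\ $G(n,p)$ is $(\mu,\nu)$-fractionally $(K_t,K_\ell)$-Ramsey.
\end{prop}

Lists of length one show, in particular, that every set of at least $\mu n$ vertices then induces a $(K_t,K_\ell)$-Ramsey graph.

\section{Proofs}\label{sec:proofs}

\opening{Give me the ocular proof.}{William Shakespeare, \emph{Othello}}

We first derive Theorem~\ref{thm:main} from Proposition~\ref{prop:frac}, then derive the proposition from Theorem~\ref{thm:robust}, and finally prove Theorem~\ref{thm:robust}.

\subsection{Proof of Theorem~\ref{thm:main}}

The hypotheses give $t\ge5$, $t\ge\ell\ge3$ and $k(\ell-1)<s\le k\ell$.

\begin{proof}[Proof of Theorem~\ref{thm:main} (lower bound)]
By Theorem~\ref{thm:zero}, w.h.p.\ $G(n,p)$ has a colouring with no red $K_t$ and no blue $K_\ell$. Keep this colouring inside the $k$ classes of $G$, and make all edges between classes blue. There is still no red $K_t$. A blue clique has at most $\ell-1$ vertices in each class, and so fewer than $s$ in total.
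\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (upper bound)]
Take $\alpha$ from Theorem~\ref{thm:supersat} and set $\eta:=\alpha/k^3$. Let $\alpha_k:=\alpha$, and let $\alpha_{j-1}:=\nu(t,\ell,\alpha_j)$ for $j=k,\dots,1$. If $C$ is large, then by Proposition~\ref{prop:frac} and Fact~\ref{fact:calc}(iii), w.h.p.\ $\Gamma:=G(n,p)$ satisfies the following:
\begin{itemize}
\item[(a)] every set of at least $\eta n$ vertices induces a $(K_{t-1},K_{t-1})$-Ramsey subgraph of $\Gamma$;
\item[(b)] $\Gamma$ is $(\alpha_j,\alpha_{j-1})$-fractionally $(K_t,K_\ell)$-Ramsey for each $j\in[k]$.
\end{itemize}
Fix such a $\Gamma$, and let $G$ be any graph on $[n]$ of density at least $d$. Suppose that $G\cup\Gamma$ has a colouring with no red $K_t$ and no blue $K_s$.

\begin{claim}\label{clm:blue}
We may assume that there are at least $\alpha n^k$ blue copies of $K_k$.
\end{claim}

\begin{proof}
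We use an observation from~\cite{dt}: for any vertices $u$ and $v$, fewer than $\eta n$ vertices are joined to $u$ in red and to $v$ in blue. Otherwise (a) gives a monochromatic $K_{t-1}$ among them, which $u$ or $v$ extends to a monochromatic $K_t$, and $t\ge s$. A clique that is not monochromatic has a red edge and a blue edge with a common endpoint. So at most $\eta n^k$ copies of $K_k$ are not monochromatic, and by Theorem~\ref{thm:supersat} at least $2\alpha n^k$ are monochromatic.

If $s=t$, we swap the colours if necessary so that at least half of these are blue. If $s<t$, then every vertex has fewer than $\eta n$ red neighbours, since a monochromatic $K_{t-1}$ in a red neighbourhood yields a red $K_t$ or a blue $K_s$. In this case at most $\eta n^k\le\alpha n^k$ copies of $K_k$ are red.
\end{proof}

Let $\cK\subseteq[n]^k$ consist of the $k$-tuples of distinct vertices that span blue cliques. We find vertex sets $Q_k,Q_{k-1},\dots,Q_1$ of blue copies of $K_\ell$, in this order, so that
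\[ \cK_j:=\big\{y\in[n]^j:\ \{y\}\times Q_{j+1}\times\dots\times Q_k\subseteq\cK\big\} \]
has size at least $\alpha_jn^j$ for each $0\le j\le k$. For $\cK_k=\cK$ this holds by Claim~\ref{clm:blue}. Suppose that it holds for some $j\ge1$. The sets
\[ X_y:=\{x\in[n]:(y,x)\in\cK_j\},\qquad y\in[n]^{j-1}, \]
have average size at least $\alpha_jn$. As there is no red $K_t$, property (b) gives a blue $K_\ell$ whose vertex set $Q_j$ lies in $X_y$ for at least $\alpha_{j-1}n^{j-1}$ tuples $y$. These tuples form $\cK_{j-1}$, as required.

At the end $\cK_0$ contains the empty tuple, which means that $Q_1\times\dots\times Q_k\subseteq\cK$. The sets $Q_j$ are therefore disjoint, and all pairs between them are blue edges. Their union spans a blue $K_{k\ell}\supseteq K_s$, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:frac}}

There are too many lists for a union bound, so we replace each list with a short sample.

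\begin{proof}[Proof of Proposition~\ref{prop:frac}]
Set $R:=R(K_t,K_\ell)$, $\nu:=\mu^R/5$, $\eps:=\nu/(2R!)$ and $m:=\lceil n^{1/3}\rceil$, and take $C$ from Theorem~\ref{thm:robust}. For an $m$-tuple $Z$ of subsets of $[n]$, let $\cR(Z)$ be the family of $R$-sets that are contained in at least $2\nu m$ entries of $Z$. There are $2^{nm}=\exp(o(M))$ such tuples. Hence w.h.p.\ $G(n,p)$ satisfies the conclusion of Theorem~\ref{thm:robust} for every family $\cR(Z)$ of size at least $\eps n^R$. Assume that it does.

Let $(X_y)_{y\in Y}$ have average size at least $\mu n$. For $A\in\binom{[n]}{R}$, let $w(A)$ be the proportion of indices $y$ with $A\subseteq X_y$. Form $Z$ by drawing $m$ entries of the list uniformly and independently. Since $2n^R\exp(-2\nu^2m)<1$, Hoeffding's inequality shows that, for some outcome $Z$, every $A$ lies in between $(w(A)-\nu)m$ and $(w(A)+\nu)m$ entries. For this $Z$,
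\begin{equation}\label{eq:sandwich}
\{A:w(A)\ge3\nu\}\subseteq\cR(Z)\subseteq\{A:w(A)\ge\nu\}.
\end{equation}
By convexity, the average value of $w$ is
\[ \frac1{|Y|}\sum_{y\in Y}\binom{|X_y|}{R}\Big/\binom nR\ \ge\ \binom{\lfloor\mu n\rfloor}{R}\Big/\binom nR\ \ge\ 4\nu. \]
As $w\le1$, at least $\nu\binom nR\ge\eps n^R$ sets $A$ have $w(A)\ge3\nu$, and so $|\cR(Z)|\ge\eps n^R$. Every colouring thus has a red $K_t$ or a blue $K_\ell$ inside some $A\in\cR(Z)$, and $w(A)\ge\nu$ by~\eqref{eq:sandwich}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:robust}}

Call a clique \emph{relevant} if its vertex set is contained in a member of $\cR$, and call a graph on $[n]$ \emph{free} if it has no relevant $K_\ell$. Set
\[ r:=\binom\ell2,\qquad b:=\binom t2,\qquad \theta:=\frac{\eps}{2\ell},\qquad \delta:=\theta^r\qquad\text{and}\qquad q:=\theta\tau. \]
Let $H\sim G(n,q)$ be an auxiliary random graph. For a free graph $S$, define
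\[ z(S):=\Prob(S\cup H\text{ is free})\qquad\text{and}\qquad D(S):=\{e\in K_n: z(S+e)\le(1-\delta)z(S)\}, \]
where $z(S+e)=0$ if $S+e$ is not free. Both $z(S)$ and $D(S)$ are determined by $S$ and $\cR$. The union $S\cup H$ is free whenever $H$ is empty, and $q\le1/2$, so
\begin{equation}\label{eq:z}
z(S)\ge(1-q)^{\binom n2}\ge\exp(-qn^2)\ge\exp(-M).
\end{equation}
Thus a free graph cannot be extended many times in succession by edges of $D(S)$. On the other hand, $D(S)$ is always large.

\begin{claim}\label{clm:D}
If $S$ is free, then $D(S)$ contains at least $\eps n^t/2$ relevant copies of $K_t$.
\end{claim}

We postpone the proof of the claim and first show how it gives the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
The property in question is increasing, so we may take $p=Cp_0$, where $C\ge1$ is chosen at the end. Suppose that $\Gamma:=G(n,p)$ has a colouring with no relevant red $K_t$ and no relevant blue $K_\ell$. Starting from $S=W=\emptyset$, repeat the following step for as long as possible.
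\begin{quote}
Choose a relevant copy $K$ of $K_t$ in $\Gamma\cap(D(S)\setminus W)$, and mark a blue edge $e$ of $K$. Add $e$ to $S$, and add all edges of $K$ to $W$.
\end{quote}
The edge $e$ exists because $K$ is relevant and hence not red. The graph $S$ is always blue, and hence free. Each step multiplies $z(S)$ by at most $1-\delta\le\exp(-\delta)$, so by~\eqref{eq:z} the process stops after at most $M/\delta$ steps.

Define a \emph{record} to be a set of at most $M/\delta$ pairwise edge-disjoint copies of $K_t$ in $K_n$, each with one marked edge, such that the graph $S$ of marked edges is free. We write $W$ for the union of these copies. The process shows that there is a record for which
\begin{itemize}
\item[(A)] $W\subseteq\Gamma$, and
\item[(B)] $\Gamma$ contains none of the relevant copies of $K_t$ in $D(S)\setminus W$.
\end{itemize}
For a fixed record these two events depend on disjoint sets of edges, and so are independent.

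We start with (B). Since $|W|\le bM/\delta=o(n^2)$, only $o(n^t)$ copies of $K_t$ use an edge of $W$. By Claim~\ref{clm:D}, there are at least $\eps n^t/3$ relevant copies of $K_t$ in $D(S)\setminus W$, and we apply Janson's inequality to them. Let $N:=n^tp^b$. At most $n^{2t-j}$ ordered pairs of $t$-sets meet in exactly $j$ vertices, so Fact~\ref{fact:calc}(ii) gives
\[ \lambda\ge\frac{\eps N}{3}\qquad\text{and}\qquad \Delta\le\sum_{j=2}^t\frac{N^2}{n^jp^{\binom j2}}\le\frac{tN^2}{CM}. \]
Hence (B) has probability at most $\exp(-\eps^2CM/(18t))$.

For a record with $i$ copies, (A) has probability $p^{bi}$. There are $b\binom nt\le n^t$ marked copies of $K_t$, and so at most $n^{ti}/i!$ such records. As $N=C^bM$ by Fact~\ref{fact:calc}(ii), the sum of the probabilities of (A) over all records is at most
\[ \sum_{i\le M/\delta}\frac{(C^bM)^i}{i!}\le C^{bM/\delta}\exp(M). \]
The probability that $\Gamma$ has a colouring of the supposed kind is therefore at most
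\[ \exp\left(\Big(1+\frac{b\ln C}{\delta}-\frac{\eps^2C}{18t}\Big)M\right), \]
which is at most $\exp(-M)$ once $C$ is large in terms of $t$, $\ell$ and $\eps$.
\end{proof}

For the claim, we show that a random subgraph of the complement of $D(S)$ is on average nearly free, so that this complement has few relevant copies of $K_\ell$.

\begin{proof}[Proof of Claim~\ref{clm:D}]
Let $F:=K_n\setminus D(S)$, and let $\cE$ be the decreasing event that $S\cup H$ is free. For each $e\in F$,
\[ \Prob(e\in H\mid\cE)=\frac{q\,z(S+e)}{z(S)}\ge(1-\delta)q. \]
Let $\phi$ be the largest number of edges in a free subgraph of $H\cap F$. This is an increasing function of $H$, and it equals $|H\cap F|$ when $\cE$ holds. By Harris's inequality, $\Ex[\phi]\ge\Ex[\phi\mid\cE]\ge(1-\delta)q|F|$, whence
\begin{equation}\label{eq:nearlyfree}
\Ex\big[|H\cap F|-\phi\big]\le\delta q|F|\le\delta\theta M.
\end{equation}

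Let $a$ be the number of relevant copies of $K_\ell$ in $F$, and let $X$ count those that lie in $H$. Let $Y$ count the ordered pairs of distinct copies of $K_\ell$ in $H$ that share an edge. At least $X-Y$ relevant copies in $H\cap F$ are pairwise edge-disjoint, and a free subgraph misses an edge of each. Thus $X-Y\le|H\cap F|-\phi$.

Put $L:=n^\ell q^r$. By Fact~\ref{fact:calc}(i) we have $L=\delta M$, and $n^jq^{\binom j2}\ge\theta^{r-1}M=L/\theta$ for $2\le j\le\ell-1$. Therefore
\[ \Ex[X]=\frac{aL}{n^\ell}\qquad\text{and}\qquad \Ex[Y]\le\sum_{j=2}^{\ell-1}\frac{L^2}{n^jq^{\binom j2}}\le(\ell-2)\theta L. \]
Since~\eqref{eq:nearlyfree} gives $\Ex[X]-\Ex[Y]\le\theta L$, we obtain $a\le(\ell-1)\theta n^\ell\le\eps n^\ell/2$.

It follows that at most $an^{R-\ell}\le\eps n^R/2$ members of $\cR$ contain a $K_\ell$ of $F$. By the definition of $R$, each of the other members contains a $K_t$ of $D(S)$, which is then relevant. There are at least $\eps n^R/2$ such members, and each $K_t$ lies in at most $n^{R-t}$ of them. The claim follows.
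\end{proof}

\section{Concluding remarks and open problems}\label{sec:conc}

\opening{We can only see a short distance ahead, but we can see plenty there that needs to be done.}{Alan Turing, \emph{Computing Machinery and Intelligence} (1950)}

With $\cR=\binom{[n]}{R}$, Theorem~\ref{thm:robust} is the $1$-statement of the Kohayakawa--Kreuter conjecture for two cliques. The argument above therefore includes a proof of that statement, and of the two-colour R\"odl--Ruci\'nski $1$-statement for cliques.

Theorem~\ref{thm:main} shows that the threshold is the same whether the dense graph is chosen before or after the random edges. This fails for $s=3$. Indeed, when $p=n^{-2/(t-1)}\ln n$, w.h.p.\ the copies of $K_t$ in $G(n,p)$ are vertex-disjoint and cover $o(n)$ vertices. Let $G$ be a balanced complete bipartite graph on the other vertices. Colouring $G$ and one edge of each copy blue, and everything else red, avoids both a red $K_t$ and a blue $K_3$, although $G$ has density $1/2-o(1)$. It would be interesting to know for which pairs of graphs the order of the two choices matters.

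Finally, our proof needs $\ell\ge3$, and Das and Treglown~\cite{dt} showed that the threshold behaves differently when $k+2\le s\le2k$. In particular, we make no progress on their question of determining $p(n;K_t,K_4,d)$ for $t\ge5$ and $0<d\le1/2$.

\end{document}
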